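\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\bR}{\mathbf R}
\newcommand{\bT}{\mathbf T}
\newcommand{\LL}{\mathscr L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wick}[1]{\,{:}#1{:}\,}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\den}{den}

\title{Fluctuations of nodal sets on the $d$-torus\\ and a transition in dimension four}
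\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2020, Notarnicola studied the volume of the common zero set of $\ell\le3$ independent arithmetic random waves on the $3$-torus, extending work of Benatar--Maffucci and Cammarota. In dimension four and higher, neither the order of the variance nor the limit law was known, even for one wave. We determine the asymptotic variance and distribution for all $d\ge3$ and all $1\le\ell\le d$, along every sequence of energies whose multiplicity tends to infinity. For $d\ge5$ the limit is Gaussian and the variance involves a singular series. For $d=4$ a Gaussian term competes with an independent combination of chi-squared variables. For $d=3$ we correct the limit law stated for two and three waves. The critical dimension requires an asymptotic formula for the number of additive quadruples of lattice points on a sphere in $\R^4$, which we prove.

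\medskip\noindent\textbf{Keywords:} arithmetic random waves, nodal volumes, Wiener chaos, additive energy, character sums.

\noindent\textbf{MSC:} 60G60, 60F05, 58J50, 11P55, 11L40.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}
This paper concerns the nodal volume of a vector of independent arithmetic random waves (ARW) on $\T^d=\R^d/\Z^d$. On $\T^2$ and $\T^3$, its fluctuations come from the frequency quadruples in the fourth Wiener chaos that cancel in pairs. Our aim is to treat every dimension $d\ge3$ and every codimension.

A second source of fluctuation appears in higher dimension. Near each rational point of the torus, the covariance function resembles a multiple of the covariance of Berry's Euclidean model. These peaks create a Gaussian term that involves chaoses of all even orders $q\ge4$. It is negligible for $d=3$ and dominant for $d\ge5$. For $d=4$ both terms have to be kept.

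\paragraph{Notation.} We write $e(t)=e^{2\pi it}$. The number and the sum of the divisors of $m$ are $\tau(m)$ and $\sigma(m)$, and $\den\xi$ is the order of $\xi\in\Q^d/\Z^d$. For matrices and tensors, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ the operator norm. The letters $c,C$ denote positive constants that may change. Constants may depend on $d,\ell,\eps$ and on any fixed chaos order or test function, but never on $n$.

\subsection{The model and existing results}
Let $\Lambda_n=\{\lambda\in\Z^d:|\lambda|^2=n\}$, $\N=\N_n=|\Lambda_n|$ and $E_n=4\pi^2n$. For $1\le i\le\ell$ put
\[
T_n^{(i)}(x)=\frac1{\sqrt\N}\sum_{\lambda\in\Lambda_n}a_{i,\lambda}e(\lambda\cdot x),
\qquad r_n(x)=\frac1\N\sum_{\lambda\in\Lambda_n}e(\lambda\cdot x).
\]
The $a_{i,\lambda}$ are standard complex Gaussians, independent apart from the relations $a_{i,-\lambda}=\overline{a_{i,\lambda}}$. We set $\bT_n=(T_n^{(1)},\dots,T_n^{(\ell)})$ and
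\[
L_n=\mathcal H_{d-\ell}\big(\bT_n^{-1}(0)\big),\qquad F_n=\frac{L_n}{\E L_n}-1 .
\]

Call $n$ \emph{admissible} if $d=3$ and $n\not\equiv0,4,7\pmod 8$, or $d=4$ and $4\nmid n$, or $d\ge5$. All limits are taken along admissible $n$. This loses nothing. For $d=3$ one has $\Lambda_{4n}=2\Lambda_n$. For $d=4$ and even $n$, the set $\Lambda_{2n}$ is the image of $\Lambda_n$ under
$\lambda\mapsto(\lambda_1+\lambda_2,\lambda_1-\lambda_2,\lambda_3+\lambda_4,\lambda_3-\lambda_4)$. In both cases the two waves differ by a conformal covering of the torus, so the multiplicity and the law of $F_n$ are unchanged. Recall that $\N\asymp\sigma(n)$ for $d=4$ and $\N\asymp n^{d/2-1}$ for $d\ge5$.

Let $\mathcal C_n(q)$ be the set of $q$-tuples in $\Lambda_n$ with sum zero, the \emph{$q$-correlations}. Let $\mathcal X_n(4)\subset\mathcal C_n(4)$ consist of the \emph{non-degenerate} quadruples, in which no two vectors cancel.

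\medskip\noindent\emph{Dimension two.} The model goes back to \cite{ORW,RW}. The variance of the nodal length was found in \cite{KKW} and its non-Gaussian limits in \cite{MPRW}. Two waves are treated in \cite{DNPR}.

\medskip\noindent\emph{Dimension three.} For $\ell=1$ the variance is due to Benatar and Maffucci \cite{BM} and the limit law to Cammarota \cite{Cam}. Notarnicola \cite{Not} considered $\ell=2,3$. In all these cases $\Var F_n\asymp\N^{-2}$.

\medskip\noindent\emph{Dimension four and higher.} The best result we know is an upper bound of Cherubini and Laaksonen \cite{CL} for $\ell=1$. They prove $\Var F_n\ll\N^{-5/3+\eps}$ for $d=4$ and odd $n$, and $\Var F_n\ll\N^{-d/(d-2)+\eps}$ for $d\ge5$. They point out that an asymptotic formula would require precise information on correlations of every length.

\subsection{Main results}
Put $D_d=(d-1)(d+2)/2$. With independent centred chi-squared variables $\hat\chi^2_i(k)$ having $k$ degrees of freedom, define
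\begin{equation}\label{Qdef}
\mathcal Q=\frac{-(\ell(d+1)-2)\,\hat\chi_1^2(D_d)+2\,\hat\chi_2^2\big(D_d\frac{(\ell-1)(\ell+2)}2\big)}{(d-1)(d+2)^2}-\frac1d\,\hat\chi_3^2\Big(d\,\frac{\ell(\ell-1)}2\Big).
\end{equation}
Its variance is
\[
w=\frac{(\ell(d+1)-2)^2+2(\ell-1)(\ell+2)}{(d-1)(d+2)^3}+\frac{\ell(\ell-1)}d .
\]

Let $\mu$ be the uniform probability measure on $S^{d-1}$. The covariance of Berry's model is $r_\infty(y)=\int e(y\cdot\theta)\,d\mu(\theta)$. For $d\ge4$ and $\xi\in\Q^d/\Z^d$, let $\kappa_n(\xi)$ be the limit, as $j\to\infty$, of the average of $e(s\cdot\xi)$ over the solutions $s$ of $|s|^2\equiv n\pmod{j!}$. For even $q\ge4$ define
\[
\Sg_q(n)=\sum_{\xi\in\Q^d/\Z^d}\kappa_n(\xi)^q,\qquad V_n=\sum_{q\ge4\text{ even}}v_q\,\Sg_q(n).
\]
Here $v_q=v_q(d,\ell)\ge0$ is the explicit integral \eqref{vq}, attached to the $q$-th chaos of Berry's model. For $d=3$ put $V_n=0$.

\begin{Thm}\label{main}
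Let $d\ge3$ and $1\le\ell\le d$.
\begin{enumerate}
\item[(i)] \emph{(Mean)} For every admissible $n$,
\[
\E L_n=\Big(\frac{E_n}{\pi d}\Big)^{\ell/2}\frac{\Gamma(\frac{d+1}2)}{\Gamma(\frac{d-\ell+1}2)} .
\]
\item[(ii)] \emph{(Variance)} As $n\to\infty$,
\[
\Var F_n\sim s_n^2:=\frac{w}{\N^2}+\frac{V_n}{n^{d/2}} .
\]
Moreover $V_n\asymp\sigma(n)/n$ if $d=4$, and $V_n\asymp1$ if $d\ge5$.
\item[(iii)] \emph{(Distribution)} Let $Z$ be a standard Gaussian variable independent of $\mathcal Q$. As $n\to\infty$, the quadratic Wasserstein distance between the laws of
\[
\frac{F_n}{s_n}\qquad\text{and}\qquad\frac1{s_n}\Big(\frac{\mathcal Q}{\N}+\frac{\sqrt{V_n}}{n^{d/4}}\,Z\Big)
\]
tends to zero.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{cor}
Let $\widetilde L_n=(L_n-\E L_n)/\sqrt{\Var L_n}$.
\begin{enumerate}
\item[(a)] If $d=3$, then $\widetilde L_n$ converges in law to $\mathcal Q/\sqrt w$.
\item[(b)] If $d=4$, then $\Var L_n\asymp n^{\ell-3}\sigma(n)$. Along a sequence of energies, $\widetilde L_n$ is asymptotically Gaussian if and only if $\sigma(n)/n\to\infty$. Along a sequence with $\sigma(n)/n$ bounded, every limit point has the form $a\mathcal Q+bZ$ with $a,b>0$.
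\item[(c)] If $d\ge5$, then $\Var L_n\asymp n^{\ell-d/2}$ and $\widetilde L_n$ converges in law to $Z$.
\end{enumerate}
\end{Cor}

The arithmetic behind these statements gives the following counts.

\begin{Thm}\label{count}
Let $d\ge4$ and let $q\ge4$ be even. If $(d,q)\ne(4,4)$, then
\[
|\mathcal C_n(q)|=\big(1+O(n^{-c})\big)\,\Sg_q(n)\frac{\N^q}{n^{d/2}}\int_{\R^d}r_\infty^q .
\]
If $d=4$, then
\[
|\mathcal X_n(4)|=\frac2{\pi^4}\,\Sg_4(n)\frac{\N^4}{n^2}+O\big(n^2(\log n)^{-1/3}\big).
\]
\end{Thm}

\paragraph{Some remarks.}
\textbf{(a)} Part (i) is a standard Kac--Rice computation. For $d=3$, part (ii) agrees with \cite{BM,Not}. For $\ell=1$, the constant $w=(d-1)/(d+2)^3$ already occurs in \cite{CL}, as the contribution of degenerate correlations. We do not obtain a rate in part (iii).

\textbf{(b)} For $d=3$ and $\ell=2,3$, our law differs from that of Theorem 1.1(iii) in the April 2020 version of \cite{Not}. For $\ell=2$, the limiting quadratic form derived in Section 3.2 there contains
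\[
-\tfrac1{50}\big(|Y_1|^2+|Y_2|^2\big)-\tfrac2{25}\,Y_1\cdot Y_2,
\]
with $Y_1,Y_2$ independent standard Gaussian vectors in $\R^5$. The stated law is the one obtained by treating these two summands as independent, but they are only uncorrelated. The eigenvalues of their sum are $-3/50$ and $1/50$. This leads to \eqref{Qdef}, up to the factor $2$ in the normalisation of \cite{Not}. The variance is unaffected, while the third cumulant changes.

\subsection{Connections with other work}
\emph{Chaos expansions.} We follow the strategy of \cite{MPRW,DNPR,Cam,Not}, including the singular cubes introduced in \cite{ORW}. The Hermite coefficients of the Gram determinant are taken from \cite{Not}; their matrix structure is developed in \cite{Not2}. For Berry's model, Gass \cite{Gass} proved central limit theorems and positivity of the limiting variance in general dimension. Our proof that $v_4>0$ is a spectral argument of the same kind.

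\medskip\noindent\emph{Additive energy.} Bourgain and Demeter bounded $|\mathcal C_n(4)|$ up to a factor $n^\eps$, using Siegel's mass formula \cite{BD2} and decoupling \cite{BD}. Pezzi \cite{Pez} obtained the exact order of $|\mathcal C_n(4)|$ for $d\ge9$, and of $|\mathcal C_n(q)|$ for larger $q$ when $5\le d\le8$. For $(d,q)\ne(4,4)$ we use Magyar's form of the circle method \cite{Mag}.

For $(d,q)=(4,4)$ we start from Siegel's formula, as in \cite{BD2}. It leads to sums of Jacobi symbols like those in \cite{Guo,FI}, with an additional linear constraint on the variables. We estimate them with the shifting methods of Burgess \cite{Bur} and van der Corput. A short middle range of divisors is bounded by a sieve, in the spirit of Hooley \cite{Hoo}.

\subsection{Plan of the paper}
Section \ref{sec2} gives the chaos expansion and the cancellations in its first terms. Section \ref{sec3} proves the main results. The technical estimates are in the appendices: high-order chaoses in Appendix \ref{appA}, the circle method in Appendix \ref{appB}, and four-correlations in dimension four in Appendix \ref{appC}.

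\section{Wiener chaos and cancellations in arbitrary dimension}\label{sec2}
\subsection{Preliminaries}
We write $F[q]$ for the projection of $F$ on the $q$-th Wiener chaos, and colons for Wick products. Let $(Y,G)$ be centred and jointly Gaussian, with $G$ scalar. For a homogeneous polynomial $P$,
\begin{equation}\label{wickid}
\E\big[\wick{P(Y)}e^{G-\Var G/2}\big]=P(\E[YG]).
\end{equation}
We use the multivariate fourth moment theorem \cite[Theorems 5.2.7 and 6.2.3]{NP} in the following form. Suppose that each coordinate of a sequence of random vectors lies in a fixed chaos, that the covariance matrices converge, and that the non-trivial self-contractions of every kernel tend to zero in norm. Then the vectors converge in law to a Gaussian vector.

\subsection{The chaos expansion of the nodal volume}
Since $\Lambda_n$ is invariant under signed permutations,
\[
Y_n(x)=\big(\bT_n(x),(E_n/d)^{-1/2}\operatorname{Jac}\bT_n(x)\big)\in\R^\ell\times\R^{\ell\times d}
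\]
is a standard Gaussian vector. Put $\upsilon(\theta)=(1,i\sqrt d\,\theta)\in\mathbb C^{d+1}$. The cross-covariance of $Y_n(x)$ and $Y_n(0)$ is $\mathrm{Id}_\ell\otimes\bR_n(x)$, where
\[
\bR_n(x)=\frac1\N\sum_{\lambda\in\Lambda_n}(\upsilon\upsilon^*)\Big(\frac\lambda{\sqrt n}\Big)e(\lambda\cdot x).
\]
Its analogue for Berry's model is $\bR_\infty(y)=\int(\upsilon\upsilon^*)(\theta)e(y\cdot\theta)\,d\mu(\theta)$, which is $O((1+|y|)^{-(d-1)/2})$. Choose a matrix-valued Schwartz function $\phi$ with $\hat\phi=\upsilon\upsilon^*$ on $S^{d-1}$. Then
\begin{equation}\label{conv}
\bR_n(x)=\int_{\R^d}\phi(u)\,r_n\Big(x-\frac u{\sqrt n}\Big)du,\qquad\bR_\infty=\phi*r_\infty,\qquad\int_{\T^d}\|\bR_n\|^p\ll\int_{\T^d}|r_n|^p\quad(p\ge1).
\end{equation}

Let $J(A)=\det(AA^T)^{1/2}$, and let $X$ be a standard Gaussian $\ell\times d$ matrix. Define
\[
\Theta(t,A)=e^{-|t|^2/2}\,\frac{\E J(X+A)}{\E J(X)} .
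\]
Let $\Theta_q$ be its homogeneous Taylor polynomial of degree $q$, and $\vartheta_q$ the corresponding symmetric tensor. The function $\Theta$ is even, and invariant under $O(\ell)\times O(d)$.

\begin{Prop}\label{chaos}
Let $B$ be a cube in $\T^d$ or the whole torus, and let $L_n(B)$ be the nodal volume in $B$. For $q\ge0$, the $q$-th chaotic projection of $L_n(B)/\E L_n$ is $\int_B\wick{\Theta_q(Y_n(x))}dx$. The analogous formula holds for Berry's model in small cubes.
\end{Prop}
\begin{proof}
Square integrability is proved in Lemma \ref{second}. Let $G$ be in the first chaos and put $h(x)=\E[\bT_n(x)G]$. By the Cameron--Martin formula, $\E[L_n(B)e^{G-\Var G/2}]$ is the expected nodal volume of $\bT_n+h$ in $B$. By the Kac--Rice formula \cite[Theorems 6.2 and 6.8]{AW}, this equals
\[
\Big(\frac{E_n}{2\pi d}\Big)^{\ell/2}\E J(X)\int_B\Theta\big(\E[Y_n(x)G]\big)\,dx .
\]
Compare terms of degree $q$ in $G$, using \eqref{wickid}. The Wick powers $\wick{G^q}$ span a dense subspace of the $q$-th chaos, so the claim follows. The same proof applies to Berry's model.
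\end{proof}

The variable $J(X)$ is a product of independent chi variables with $d,\dots,d-\ell+1$ degrees of freedom. The case $G=0$ therefore proves Theorem \ref{main}(i).

Define the homogeneous polynomial $\Pi_q(\bR)=q!\langle\vartheta_q,(\mathrm{Id}_\ell\otimes\bR)^{\otimes q}\vartheta_q\rangle$. Then
\begin{equation}\label{vq}
\Var F_n[q]=\int_{\T^d}\Pi_q(\bR_n(x))\,dx,\qquad\text{and we set}\qquad v_q=\int_{\R^d}\Pi_q(\bR_\infty(y))\,dy\quad(q\ge4).
\end{equation}
We have
\begin{equation}\label{Pibound}
|\Pi_q(\bR)|\le\|\bR\|^q\,\Pi_q(\mathrm{Id})\ll(q+1)^\ell\|\bR\|^q\qquad\text{uniformly in }q.
\end{equation}
Indeed, $\Pi_q(\mathrm{Id})=\sum_{|\mathbf p|=q}\mathbf p!\,c_{\mathbf p}^2$, where the $c_{\mathbf p}$ are the Taylor coefficients of $\Theta$. Each variable $t_i$ contributes a factor $(2j)!/(2^jj!)^2\le1$. The contributions of $A$ sum to $\E J(X)^2/(\E J(X))^2$.

Expanding in exponentials gives
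\begin{equation}\label{fourier}
F_n[q]=\N^{-q/2}\sum_{\boldsymbol\lambda\in\mathcal C_n(q)}\ \sum_{1\le i_1,\dots,i_q\le\ell}h_{\mathbf i}\Big(\frac{\boldsymbol\lambda}{\sqrt n}\Big)\wick{a_{i_1,\lambda_1}\cdots a_{i_q,\lambda_q}},
\end{equation}
where $h_{\mathbf i}(\boldsymbol\theta)=\vartheta_q[\mathbf e_{i_1}\otimes\upsilon(\theta_1),\dots,\mathbf e_{i_q}\otimes\upsilon(\theta_q)]$. The polynomial $\Phi_q=q!\sum_{\mathbf i}|h_{\mathbf i}|^2$ is $O(d)$-invariant. A set of correlations stable under permutations and negation contributes $\N^{-q}\sum\Phi_q(\boldsymbol\lambda/\sqrt n)$ to the variance.

\subsection{Cancellations in the second and fourth chaoses}
By invariance, and by the coefficients computed in \cite[Lemma A.5 and Proposition B.5]{Not},
\begin{equation}\label{Theta4}
\Theta_2=-\frac{|t|^2}2+\frac{|A|^2}{2d},\qquad
\Theta_4=\frac{|t|^4}8-\frac{|t|^2|A|^2}{4d}+c_1|A|^4+c_2\tr\big((AA^T)^2\big),
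\end{equation}
where
\[
c_1=\frac{d+3}{8d(d-1)(d+2)},\qquad c_2=-\frac{d+1}{4d(d-1)(d+2)} .
\]
The coefficients needed are $1/(2d)$ for $A_{11}^2$, $-1/(8d(d+2))$ for $A_{11}^4$, and $(d+3)/(4d(d-1)(d+2))$ for $A_{11}^2A_{22}^2$ when $\ell\ge2$.

Let $\Delta=\int_{\T^d}Y_nY_n^T\,dx-\mathrm{Id}$. Use indices $a,b\le\ell$ for waves and $j,k\le d$ for derivatives. The blocks of $\Delta$ are
\[
\Delta_{a,b}=S_{ab},\qquad\Delta_{a,bj}=M_{abj},\qquad\Delta_{aj,bk}=S_{ab}\delta_{jk}+U_{abjk}.
\]
Integration by parts shows that $M$ is antisymmetric in $(a,b)$, and that $U$ is symmetric in $(a,b)$ and in $(j,k)$. The eigenfunction equation gives $\sum_jU_{abjj}=0$. Put $\bar U_{jk}=\sum_aU_{aajk}$.

\begin{Lem}\label{cancel}
The odd projections of $F_n$ vanish, and so does $F_n[2]$. Moreover
\[
3\langle\vartheta_4,\Delta\otimes\Delta\rangle=\mathfrak q(M,U):=-\frac{|M|^2}{2d}+\frac{|U|^2}{2d(d-1)(d+2)}+c_2|\bar U|^2 .
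\]
\end{Lem}
\begin{proof}
The function $\Theta$ is even, and $F_n[2]=-\frac12\tr S+\frac1{2d}\,d\tr S=0$. To compute $3\langle\vartheta_4,\Delta\otimes\Delta\rangle$, replace each monomial of $\Theta_4$ by the sum over its three pairings:
\begin{align*}
|t|^4&\mapsto(\tr S)^2+2|S|^2,&
|A|^4&\mapsto d^2(\tr S)^2+2d|S|^2+2|U|^2,\\
|t|^2|A|^2&\mapsto d(\tr S)^2+2|M|^2,&
\tr((AA^T)^2)&\mapsto d(\tr S)^2+(d^2+d)|S|^2+|U|^2+|\bar U|^2 .
\end{align*}
The coefficient of $(\tr S)^2$ is $-\frac18+d^2c_1+dc_2=0$. That of $|S|^2$ is $\frac14+2dc_1+(d^2+d)c_2=0$. The remaining terms give $\mathfrak q$.
\end{proof}

\section{Proof of the main results}\label{sec3}
\subsection{The proof}
\subsubsection{Splitting the expansion}
Write $F_n[4]=F_n^{\rm deg}+G_{n,4}$, where $G_{n,4}$ is the part of \eqref{fourier} indexed by $\mathcal X_n(4)$. Put $G_{n,q}=F_n[q]$ for $q\ge6$. Lemma \ref{cancel} gives the orthogonal decomposition
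\begin{equation}\label{split}
F_n=F_n^{\rm deg}+\sum_{q\ge4\text{ even}}G_{n,q}.
\end{equation}

\subsubsection{Arithmetic input}
For every $d\ge3$, the points $\Lambda_n/\sqrt n$ equidistribute with respect to $\mu$. For $d=3$ this is proved in \cite{Duke,DS}. For $d\ge4$ it is classical, and also follows from \eqref{major}. The next two statements are proved in Appendix \ref{appB}.

\begin{Lem}\label{series}
Let $d\ge4$ and let $q\ge4$ be even. If $(d,q)\ne(4,4)$, then $\sum_{\den\xi=m}\kappa_n(\xi)^q\ll m^{-2+\eps}$ and $1\le\Sg_q(n)\ll1$, uniformly in $q$ and $n$. If $d=4$, then $\Sg_4(n)\asymp\sigma(n)/n$.
\end{Lem}

\begin{Prop}\label{moments}
Let $d\ge4$ and let $q\ge4$ be even, with $(d,q)\ne(4,4)$. For every homogeneous polynomial $\Pi$ of degree $q$,
\[
\int_{\T^d}\Pi(\bR_n)=n^{-d/2}\Big(\Sg_q(n)\int_{\R^d}\Pi(\bR_\infty)+O(n^{-c})\Big).
\]
\end{Prop}

Let $\nu$ be the measure $\delta_0(\theta_1+\dots+\theta_4)\,d\mu^{\otimes4}$, defined by the coarea formula. It has positive density near every quadruple with sum zero that spans a three-dimensional space. Apply Plancherel's theorem to convolutions of two weighted spherical measures. This gives, for every polynomial $\Phi$,
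\begin{equation}\label{planch}
\int_{\R^d}\int\Phi(\boldsymbol\theta)\,e\big(y\cdot(\theta_1+\dots+\theta_4)\big)\,d\mu^{\otimes4}\,dy=\int\Phi\,d\nu .
\end{equation}
In particular $v_4=\int\Phi_4\,d\nu$. The following is proved in Appendix \ref{appC}.

\begin{Prop}\label{four}
Let $d=4$. Then $\nu$ has mass $2/\pi^4$, and for every $O(4)$-invariant polynomial $\Phi$,
\[
\sum_{\boldsymbol\lambda\in\mathcal X_n(4)}\Phi\Big(\frac{\boldsymbol\lambda}{\sqrt n}\Big)=\Sg_4(n)\frac{\N^4}{n^2}\int\Phi\,d\nu+O\big(n^2(\log n)^{-1/3}\big).
\]
\end{Prop}

Since $\int r_n^q=|\mathcal C_n(q)|/\N^q$, these two propositions imply Theorem \ref{count}. They also give
\begin{equation}\label{r46}
\int r_n^4\ll n^{-d/2+\eps},\qquad\int r_n^6\ll n^{-d/2}\qquad(d\ge4).
\end{equation}
For $d=3$ we use instead \cite[Theorems 1.6 and 1.7]{BM}:
\begin{equation}\label{BM}
|\mathcal X_n(4)|\ll\N^{7/4+\eps},\qquad|\mathcal C_n(6)|\ll\N^{11/3+\eps}.
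\end{equation}

\subsubsection{The individual components}
The next two propositions are proved in Section \ref{study}.

\begin{Prop}\label{deg}
Let $d\ge3$. Then
\[
\N F_n^{\rm deg}=\N\big(\mathfrak q(M,U)-\E\,\mathfrak q(M,U)\big)+O_{L^2}(\N^{-1/2}).
\]
The covariance of $\sqrt\N(M,U)$ converges and its contractions tend to zero. Furthermore $\N F_n^{\rm deg}\to\mathcal Q$ in law, and $\N^2\Var F_n^{\rm deg}\to w$.
\end{Prop}

\begin{Prop}\label{nondeg}
Let $d\ge4$ and let $q\ge4$ be even. Then $n^{d/2}\Var G_{n,q}=v_q\Sg_q(n)+o(1)$, and the non-trivial contractions of $n^{d/4}G_{n,q}$ tend to zero. Also $v_q\ge0$ and $v_4>0$.
\end{Prop}

\subsubsection{Chaoses of high order}
The tail of \eqref{split} is estimated in Appendix \ref{appA}.

\begin{Prop}\label{tail}
Let $d\ge3$. There are finite numbers $\eps_Q$, tending to zero as $Q\to\infty$, such that for every $Q\ge5$,
\[
\limsup_{n\to\infty}\Big(\int r_n^6\Big)^{-1}\sum_{q>Q}\Var F_n[q]\le\eps_Q .
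\]
\end{Prop}

\subsubsection{End of the proof}
If $d=3$, then \eqref{BM} and Proposition \ref{tail} give $\sum_q\Var G_{n,q}=o(\N^{-2})$. Theorem \ref{main} then follows from Proposition \ref{deg}.

Let $d\ge4$. By \eqref{r46} and Propositions \ref{nondeg} and \ref{tail}, together with $\Sg_q\ge1$, we have $\sum_{q>Q}v_q\ll\eps_Q$. Lemma \ref{series} now shows that the series $V_n$ has uniformly small tails, and that $V_n\asymp\Sg_4(n)$ because $v_4>0$. In particular $s_n^2\gg n^{-d/2}$. Summing variances in \eqref{split} proves (ii).

For (iii), take any subsequence. Pass to a further one along which $1/(\N s_n)\to a$ and $\Var(G_{n,q}/s_n)\to b_q^2$ for every $q$. For fixed $Q$, the fourth moment theorem applies to
\[
\big(\sqrt\N M,\ \sqrt\N U,\ G_{n,4}/s_n,\dots,G_{n,Q}/s_n\big).
\]
Coordinates in different chaoses are uncorrelated, so they become independent. Letting $Q\to\infty$ by means of Proposition \ref{tail}, we get $F_n/s_n\to a\mathcal Q+bZ$ in law, where
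\[
b^2=\sum_qb_q^2=\lim V_nn^{-d/2}s_n^{-2}.
\]
The comparison variable in (iii) has the same limit. The second moments of both sequences converge to $a^2w+b^2=1$. Hence the Wasserstein distance tends to zero, and Theorem \ref{main} is proved.

For Corollary \ref{cor}, the ratio $\N^2V_n/n^{d/2}$ has order $(\sigma(n)/n)^3$ if $d=4$ and $n^{d/2-2}$ if $d\ge5$. It remains to note that $a\mathcal Q+bZ$ has a positive fourth cumulant when $a>0$, so it is not Gaussian. \qed

\subsection{Study of the chaotic components}\label{study}
\begin{proof}[Proof of Proposition \ref{deg}]
The degenerate quadruples form three families, one for each pairing. The families overlap in $O(\N)$ quadruples, which contribute $O_{L^2}(\N^{-3/2})$ to \eqref{fourier}. The sum over the three families is the fourth-chaos projection of $3\langle\vartheta_4,\Delta\otimes\Delta\rangle=\mathfrak q(M,U)$.

Each entry of $\Delta$ is a sum of $O(\N)$ terms $\wick{a_{a,\lambda}a_{b,-\lambda}}$ with coefficients $O(1/\N)$. The first contraction of two such kernels has $O(\N)$ entries of size $O(\N^{-2})$, hence norm $O(\N^{-3/2})$. By the product formula, the second-chaos projection of $\mathfrak q(M,U)$ is therefore $O_{L^2}(\N^{-3/2})$. This proves the first assertion. It also shows that the contractions of $\sqrt\N(M,U)$ tend to zero.

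Write $\theta=\lambda/\sqrt n$. Then
\[
M_{abj}=-\frac{i\sqrt d}\N\sum_\lambda\theta_j\,a_{a,\lambda}\overline{a_{b,\lambda}},\qquad
U_{abjk}=\frac1\N\sum_\lambda(d\theta_j\theta_k-\delta_{jk})\,a_{a,\lambda}\overline{a_{b,\lambda}} .
\]
The variables $\sqrt\N M_{abj}$ with $a<b$ are orthonormal, and uncorrelated with $U$. Let $g$ be a symmetric $\ell\times\ell$ matrix and $f$ a traceless symmetric $d\times d$ matrix. Equidistribution gives
\[
\N\Var\langle U,g\otimes f\rangle=2d^2|g|^2\,\frac1\N\sum_\lambda(\theta^Tf\theta)^2\longrightarrow\frac{4d}{d+2}|g|^2|f|^2 .
\]
By polarisation, $\sqrt\N U$ tends to an isotropic Gaussian tensor in a space of dimension $D_d\,\ell(\ell+1)/2$, with variance $4d/(d+2)$ in each direction.

The component $U'$ of $U$ along $g=\mathrm{Id}/\sqrt\ell$ has dimension $D_d$, and $|\bar U|^2=\ell|U'|^2$. Its orthogonal complement has dimension $D_d(\ell-1)(\ell+2)/2$. Substituting in Lemma \ref{cancel} gives exactly \eqref{Qdef}. The variances converge by hypercontractivity.
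\end{proof}

\begin{proof}[Proof of Proposition \ref{nondeg}]
For $(d,q)=(4,4)$, the variance formula is Proposition \ref{four} with $\Phi=\Phi_4$. Otherwise it follows from \eqref{vq} and Proposition \ref{moments}, since $\Var F_n^{\rm deg}=o(n^{-d/2})$ for $d\ge5$. As $\Sg_q\ge1$, it implies $v_q\ge0$.

If $\boldsymbol\theta$ is a regular tetrahedron, then $\theta_i\cdot\theta_j=-1/3$ for $i\neq j$. Thus \eqref{Theta4} gives
\[
h_{1111}(\boldsymbol\theta)=\frac18-\frac1{12}-\frac d{72(d+2)}>0 .
\]
Hence $v_4=\int\Phi_4\,d\nu>0$.

The kernel in \eqref{fourier} is bounded by a constant times $\N^{-q/2}\one_{\mathcal C_n(q)}$. The Fourier coefficient $\widehat{r_n^s}(k)$ is $\N^{-s}$ times the number of $s$-tuples in $\Lambda_n$ with sum $k$. So the squared norms of the contractions of orders $s$ and $q-s$ are
\[
\ll\Sigma:=\sum_{k\in\Z^d}\widehat{r_n^s}(k)^2\,\widehat{r_n^{q-s}}(k)^2,\qquad1\le s\le q/2 .
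\]
When $(q,s)=(4,2)$, non-degeneracy allows us to omit $k=0$. We must show that $\Sigma=o(n^{-d})$.

For $j\ge3$ we have $\widehat{r_n^j}(k)\le\rho:=\int|r_n|^3$. Cauchy--Schwarz and \eqref{r46} give $\rho^2\le\N^{-1}\int r_n^4\ll n^{1-d+\eps}$. There are three cases.
\begin{itemize}
\item If $s=1$, then $\Sigma\le\N^{-1}\rho\int r_n^q\ll n^{-3d/2+3/2+\eps}$.
\item If $s\ge2$ and $q-s\ge3$, then $\Sigma\le\rho^2\int r_n^4\ll n^{-3d/2+1+\eps}$.
\item If $(q,s)=(4,2)$ and $k\ne0$, count the $\lambda\in\Lambda_n$ with $2\lambda\cdot k=|k|^2$. Fix $d-3$ coordinates, leaving free one at which $k$ is non-zero. The other three lie on a circle of radius at most $\sqrt n$. Such a circle has $O(n^{1/3})$ lattice points, because any three of them span a triangle of area at least $1/2$. Hence $\widehat{r_n^2}(k)\ll n^{-d/2+5/6}$, and $\Sigma\ll n^{-3d/2+5/3+\eps}$.
\end{itemize}
All three bounds are $o(n^{-d})$ for $d\ge4$.
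\end{proof}

\appendix
\section{The two-point function and singular cubes}\label{appA}
Fix a large constant $A$, and in this appendix put $M=\lceil A\sqrt n\rceil$. Let $\mathcal V_n$ be the nodal volume of $y\mapsto\bT_n(y/M)$ in $[0,1]^d$, divided by its mean. Define $\mathcal V_\infty$ in the same way for $\ell$ independent fields with covariance $r_\infty(y/A)$.

\begin{Lem}\label{second}
The variables $\mathcal V_n$ and $\mathcal V_\infty$ are square integrable, and $\E\mathcal V_n^2\to\E\mathcal V_\infty^2$.
\end{Lem}
\begin{proof}
Let $r$ be the covariance of one of the rescaled fields. By Taylor's formula, $1-r(y)^2\gg|y|^2$ on $[-1,1]^d$, uniformly in $n$, if $A$ is large. So the second-order Kac--Rice formula \cite[Theorems 6.3 and 6.9]{AW} applies. It expresses the second moment of the nodal volume, or its second factorial moment when $\ell=d$, as $\iint\mathcal K(y-y')\,dy\,dy'$. Here $\mathcal K(y)$ is $(2\pi)^{-\ell}(1-r(y)^2)^{-\ell/2}$ times the expected product of the Jacobians $J$ at $0$ and $y$, given that the field vanishes at both points.

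Conditioning keeps the derivatives centred and does not increase their variances. Hence $\mathcal K(y)\ll|y|^{-\ell}$. At either point, the derivative in the direction $y/|y|$ differs from the difference quotient by $O(|y|)$ in $L^2$. Its conditional variance is thus $O(|y|^2)$. For $\ell=d$, Hadamard's inequality then gives $\mathcal K(y)\ll|y|^{2-d}$.

In all cases $\mathcal K(y)\ll|y|^{1-d}$, which is integrable. By equidistribution, the covariances converge with all their derivatives. Dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tail}]
By Proposition \ref{chaos} and equidistribution, $\E\mathcal V_n[q]^2\to\E\mathcal V_\infty[q]^2$ for each $q$. Lemma \ref{second} then gives
\[
\sum_{q>Q}\E\mathcal V_n[q]^2\longrightarrow\eps_Q':=\sum_{q>Q}\E\mathcal V_\infty[q]^2 ,
\]
and $\eps'_Q\to0$ as $Q\to\infty$.

Partition $\T^d$ into $M^d$ cubes of side $1/M$. Call a pair $(B,B')$ \emph{singular} if $\|\bR_n\|>1/2$ somewhere on $B-B'$. The function $\bR_n$ has Lipschitz constant $O(\sqrt n)$. For large $A$, it follows that $\|\bR_n\|>1/4$ throughout $B-B'$. By \eqref{conv}, there are $O(M^{2d}\int r_n^6)$ singular pairs.

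Write $\sum_{q>Q}\Var F_n[q]$ as a sum of covariances over pairs of cubes. By stationarity and Cauchy--Schwarz, each singular pair contributes at most $M^{-2d}(\eps_Q'+o(1))$. By \eqref{Pibound} and \eqref{conv}, the other pairs together contribute
\[
\ll\sum_{q>Q}(q+1)^\ell\,2^{-q}\int r_n^6 .\qedhere
\]
\end{proof}

\section{The covariance function and the circle method}\label{appB}
In this appendix $d\ge4$.

\subsection{Magyar's approximation}
Let $c_m$ be the Ramanujan sum. For $b\in\Z^d$ put
\[
K(m,b)=m^{-d}\sum_{s\bmod m}c_m(|s|^2-n)\,e(s\cdot b/m).
\]
If $m=2^jm'$ with $m'$ odd, let $g(m)=2^j(m',n)$. Magyar \cite[Lemma 1 and the accompanying bound for $K$]{Mag} proved that, uniformly in $x$,
\begin{equation}\label{magyar}
\N r_n(x)=\frac{\pi^{d/2}n^{d/2-1}}{\Gamma(d/2)}\sum_{m\le\sqrt n}\sum_{b\in\Z^d}K(m,b)\,\psi(mx-b)\,r_\infty\Big(\sqrt n\Big(x-\frac bm\Big)\Big)+O\big(n^{\frac{d-1}4+\eps}\big),
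\end{equation}
and that
\begin{equation}\label{weil}
K(m,b)\ll m^{-(d-1)/2+\eps}g(m)^{1/2}.
\end{equation}
Here $\psi$ is a fixed cutoff, equal to $1$ near $0$ and supported in $[-\frac14,\frac14]^d$. Grouping terms by the value of $g(m)$ gives
\begin{equation}\label{Ktail}
\sum_{m>Y}\max_b|K(m,b)|\ll n^\eps Y^{-1/2}\qquad(1\le Y\le\sqrt n).
\end{equation}

Let $\mathfrak s=\sum_mK(m,0)=\prod_p\mathfrak s_p$ be the classical singular series. For admissible $n$ one has $\mathfrak s\gg1$ and $\mathfrak s_p\gg1$. The identity $\sum_{m\mid Q}c_m(t)=Q\one_{Q\mid t}$ gives
\begin{equation}\label{kappa}
\kappa_n(\xi)=\mathfrak s^{-1}\sum_{m:\,m\xi\in\Z^d}K(m,m\xi).
\end{equation}
The function $\kappa_n$ is real and bounded by $1$, with $\kappa_n(0)=1$. It factors over the primary components of $\xi$. If $\den\xi=p^j$, then $\kappa_n(\xi)=\mathfrak s_p^{-1}\sum_{i\ge j}K(p^i,p^i\xi)$.

\subsection{Proof of Lemma \ref{series}}
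The evaluation of Gauss sums gives $K(p^i,b)\ll p^{i(1-d/2)}$. Consequently the proportion of $s$ with $p^i\mid|s|^2-n$ is $O(p^{-i})$. Parseval's identity then gives $\sum_{b\bmod p^i}|K(p^i,b)|^2\ll p^i$. Interpolating, and applying Minkowski's inequality to the sum over $i\ge j$, we get
\begin{equation}\label{local}
\sum_{\den\xi=p^j}\kappa_n(\xi)^q\ll p^{j(1-(q-2)(d-2)/2)} .
\end{equation}
This is $O(p^{-2j})$ for $q=4$, $d\ge5$ and for $q=6$, $d=4$. The first assertion follows by multiplicativity and monotonicity in $q$.

Let $d=q=4$. Then \eqref{local} is $O(p^{-j})$. If $p\nmid2n$, using \eqref{weil} in the interpolation improves this to $O(p^{-3j/2})$. If $p\mid n$ is odd, then $K(p,b)=p^{-2}c_p(|b|^2)$ and $\mathfrak s_p=1+O(1/p)$. So $\kappa_n(b/p)=1/p+O(p^{-2})$ for the $p^3+O(p^2)$ non-zero isotropic vectors $b$, and $\kappa_n(b/p)\ll p^{-2}$ for the non-isotropic ones. The Euler factor of $\Sg_4$ at such a prime is $1+1/p+O(p^{-2})$. All Euler factors are at least $1$, so $\Sg_4(n)\asymp\prod_{p\mid n}(1+1/p)\asymp\sigma(n)/n$. \qed

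\subsection{Proof of Proposition \ref{moments}}
\begin{Lem}\label{Lp}
For $p=2(d+2)/(d-1)$ one has $\int|r_n|^p\ll n^{-d/2+\eps}$.
\end{Lem}
\begin{proof}
If $d=4$, then $p=4$ and the claim follows from Proposition \ref{four}. Its proof does not use the present lemma.

Let $d\ge5$, so that $p<4$. Write $\langle x\rangle$ for the distance to $\Z^d$, and put $N_m(x)=m+\sqrt n\langle mx\rangle$. After division by $\N$, the error in \eqref{magyar} is $O(n^{-1/2+\eps})$. For each $m$ at most one $b$ contributes, and its term is $O(n^\eps g(m)^{1/2}N_m(x)^{-(d-1)/2})$.

Divide the non-zero terms into $O(n^\eps)$ classes, according to the value $g=g(m)$ and the dyadic size $Y$ of $N_m(x)$. Suppose first that the fractions $b/m$ in a class are not all equal. Then, for some coordinate $j$, the points $(m/g,b_j)$ span $\R^2$. They lie in a symmetric convex set of area $O(Y^2/(g\sqrt n))$, which therefore contains $O(Y^2/(g\sqrt n))$ lattice points. The class contributes $O(n^{-1/2+\eps})$.

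Suppose instead that all fractions in the class equal $\xi$. Then every $m$ has the form $jm_0$ with $m_0=\operatorname{lcm}(g,\den\xi)$, and $N_m(x)=jN_{m_0}(x)$. Summing over $j$, we conclude that
\[
|r_n(x)|\ll n^\eps\big(n^{-1/2}+\mathcal M(x)\big),\qquad\mathcal M(x)=\max_g\ \max_{g\mid m}\ g^{1/2}N_m(x)^{-(d-1)/2},
\]
where $g$ takes $O(n^\eps)$ values. Since $\int N_m^{-d-2}\ll m^{-2}n^{-d/2}$ and $p<4$, we have $\int\mathcal M^p\ll n^{-d/2+\eps}$.

It remains to treat the set where $|r_n|\ll n^{-1/2+\eps}$. The discrete restriction estimate of Bourgain and Demeter \cite[Theorem 2.2]{BD} gives $\int|r_n|^{p_1}\ll n^\eps\N^{-p_1/2}$ for $p_1=2(d+1)/(d-1)$. So this set contributes
\[
\ll n^{-(p-p_1)/2+\eps}\N^{-p_1/2}\ll n^{-d/2+\eps}.\qedhere
\]
\end{proof}

Put $H=n^{1/(100d)}$. The major arcs are the disjoint balls of radius $H/\sqrt n$ around the points $\xi$ with $\den\xi\le H$. For such $\xi$ and $|y|\le2H$, we claim that
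\begin{equation}\label{major}
r_n(\xi+y/\sqrt n)=\kappa_n(\xi)\,r_\infty(y)+O(n^{-1/25}).
\end{equation}
By \eqref{Ktail}, the terms with $m>n^{1/10}$ in \eqref{magyar} and \eqref{kappa} contribute $O(n^{-1/20+\eps})$. Among the other terms, those with $b/m\ne\xi$ have $|x-b/m|\gg n^{-1/10}/H$. The decay of $r_\infty$ makes them admissible errors. Those with $b/m=\xi$ have $\psi=1$ and give \eqref{kappa}. The case $x=0$ identifies the normalising constant, and \eqref{major} follows. By \eqref{conv}, the same approximation holds for $\bR_n$ and $\bR_\infty$ when $|y|\le H$.

The major arcs therefore contribute
\[
n^{-d/2}\Big(\sum_{\den\xi\le H}\kappa_n(\xi)^q\int_{|y|\le H}\Pi(\bR_\infty)+O(H^{2d+1}n^{-1/25})\Big).
\]
By Lemma \ref{series} and the decay of $\bR_\infty$, both truncations can be removed with error $O(n^{-d/2-c})$.

Suppose $x$ is at distance at least $H/(2\sqrt n)$ from all $\xi$ with $\den\xi\le H$. Then \eqref{magyar}, \eqref{Ktail} and the decay of $r_\infty$ give $r_n(x)\ll n^\eps H^{-1/2}$. By \eqref{conv}, the same bound holds for $\bR_n$ outside the major arcs. The exponent $p$ of Lemma \ref{Lp} is smaller than $q$, so this region contributes
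\[
\ll(n^\eps H^{-1/2})^{q-p}\int|r_n|^p\ll n^{-d/2-c}.
\]
This proves the proposition. \qed

\section{Four-correlations in dimension four}\label{appC}
We prove Proposition \ref{four}. Throughout, $d=4$, $4\nmid n$, $\LL=\log n$ and $\delta=1/\log\LL$. A quantity is \emph{negligible} if it is $O(n^2\LL^{-A})$ for every $A$. Splitting the primes at $\LL$ shows that
\begin{equation}\label{primes}
\sum_{p\mid N}p^{-1+3\delta}\ll\log\log\LL\qquad(N\le n^3).
\end{equation}

\subsection{Siegel's formula}
For a four-correlation, the vectors $\lambda_1+\lambda_2$, $\lambda_1+\lambda_3$, $\lambda_2+\lambda_3$ are pairwise orthogonal. Denote their squared lengths by $2x_1,2x_2,2x_3$. Then $x_1+x_2+x_3=2n$. The Gram matrix $\mathcal G_x$ of $(\lambda_1,\lambda_2,\lambda_3)$ has diagonal entries $n$ and off-diagonal entries $x_i-n$. Conversely, each triple with this Gram matrix determines a correlation, which is non-degenerate exactly when all $x_i>0$.

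Let $\mathcal P$ be the set of positive integer points of the plane $x_1+x_2+x_3=2n$. Put $P=P(x)=x_1x_2x_3$, which is even. The matrix $\mathcal G_x$ has determinant $2P$, and is equivalent to $\operatorname{diag}(2x_1,2x_2,2x_3)$ over $\Z[\frac12]$. An invariant polynomial $\Phi$ is a polynomial in $x/n$. So we must evaluate $\sum_{x\in\mathcal P}\varrho(x)\Phi(x/n)$, where $\varrho(x)$ counts the triples in $\Z^4$ with Gram matrix $\mathcal G_x$. We use the divisor bound $\sum_{x\in\mathcal P}\tau(P)^C\ll n^2\LL^{C'}$ freely.

Let $\alpha_p(x)$ be the density at $\mathcal G_x$ of the image of Haar measure on $(\Z_p^4)^3$ under the Gram map. The corresponding real density is $\alpha_\infty=2\pi^4$. The genus of $\Z^4$ has one class, so Siegel's formula \cite{Sie} in codimension one reads
\begin{equation}\label{siegel}
\varrho(x)=\tfrac12\,\alpha_\infty\prod_p\alpha_p(x)=36\prod_p\beta_p(x),\qquad\beta_p=\frac{\alpha_p}{(1-p^{-2})^2}.
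\end{equation}

From now on $\E$ denotes the Haar average over the $p$-adic points of the plane, independently for different $p$. We first identify the expected main term.

\begin{Lem}\label{ident}
The mass of $\nu$ is $2/\pi^4$. With $I=\int_{x_i>0}\Phi(x/n)\,dx_1dx_2$,
\[
\Sg_4(n)\frac{\N^4}{n^2}\int\Phi\,d\nu=72\,I\prod_p\E\beta_p .
\]
\end{Lem}
\begin{proof}
Consider the measure $\delta_0(|\lambda|^2-n)\,d\lambda$ on $\Z_p^4$. It has mass $\mathfrak s_p$, and its normalised Fourier transform is $\kappa_n$. The addition map is a submersion at linearly independent pairs, so the convolution square of this measure has a density. By Plancherel's theorem, the Euler factor of $\Sg_4$ is $\mathfrak s_p^{-4}$ times the integral of the square of this density.

By Fubini's theorem, that integral is the coarea volume of
\[
\{|\lambda_1|^2=|\lambda_2|^2=|\lambda_3|^2=|\lambda_1+\lambda_2+\lambda_3|^2=n\},
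\]
where we discard the null set on which the Gram matrix is singular. Integrate first over the fibres of the Gram map. In the last equation the off-diagonal entries have coefficient $2$, so the volume is $|2|_p^{-1}\E\alpha_p$. Thus $\Sg_4=2\mathfrak s^{-4}\prod_p\E\alpha_p$.

The same computation on the real unit sphere, whose mass is $\pi^2$, gives
\[
\int\Phi\,d\nu=\pi^{-8}\cdot\tfrac12\alpha_\infty\cdot I/n^2=\pi^{-4}I/n^2 .
\]
For $\Phi=1$ we have $I=2n^2$. Finally, use Jacobi's formula $\N=\pi^2n\mathfrak s$ and $\zeta(2)^2=\pi^4/36$.
\end{proof}

\subsection{Local densities and exceptional points}
For $p\nmid2n$, define a function of $x$ modulo $p$ by
\[
\chi_p(x)=\one_{p\mid x_1}\leg{-x_2x_3}p+\one_{p\mid x_2}\leg{-x_1x_3}p+\one_{p\mid x_3}\leg{-x_1x_2}p .
\]
At most one term is non-zero. Since $\sum_{t\bmod p}\big(\frac{t(t-2n)}p\big)=-1$,
\begin{equation}\label{chimean}
\E\chi_p=-\frac3{p^2},\qquad\E\one_{\chi_p=-1}=\frac{3(p-1)}{2p^2}.
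\end{equation}

Let $a_1\le a_2\le a_3$ be the $p$-adic valuations of the $x_i$, and let $a=\ord_pP$. We need three facts.
\begin{enumerate}
\item[(D1)] $\beta_p(x)$ depends only on $x$ modulo $16p^{a+1}$.
\item[(D2)] For odd $p$, $\beta_p=1$ if $a=0$. If $p\nmid2n$ and $a=1$, then $\beta_p=1+\chi_p$.
\item[(D3)] $0\le\beta_p\le(a+1)^Cp^{\lfloor(a_1+a_2)/2\rfloor}$, with $C$ absolute.
\end{enumerate}
Fact (D1) holds because such a congruence preserves the $\Z_p$-class of $\mathcal G_x$. For odd $p$, the form $\Z_p^4$ is split. Then (D2) and (D3) are read off from Kitaoka's formula for the density of a ternary form in the split quaternary form \cite{Kit}; see also \cite[Section 6]{GK}. That formula writes $\beta_p$ as a signed sum of $O((a+1)^2)$ powers $p^i$ with $0\le i\le(a_1+a_2)/2$.

For $p=2$ the density is bounded. Indeed, $\Q_2^4$ is anisotropic, so the corresponding density on the whole of $(\Q_2^4)^3$ is finite. By a change of variables it depends only on the $\Q_2$-class of $\mathcal G_x$, and there are finitely many classes. Since $a\ge1$, this gives (D3).

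Given values of $(a_2,a_3)$ have probability $O(p^{-a_2-a_3})$, and $a_1=0$ if $p\nmid2n$. Summing (D3), we get for large $n$
\begin{equation}\label{locmean}
\E[\beta_p\,p^{\delta a}\one_{a\ge2}]\ll p^{-2+2\delta}\quad(p\nmid2n),\qquad
\E[\beta_p\,p^{\delta a}\one_{a\ge1}]\ll p^{-1+3\delta}\quad(p\mid2n).
\end{equation}

\begin{Lem}\label{exc}
For every $\mathcal E\subset\mathcal P$, one has $\sum_{x\in\mathcal E}\varrho(x)\ll n^2\LL^C(|\mathcal E|/n^2)^\delta$.
\end{Lem}
\begin{proof}
Write $x=gx'$ with $g=\gcd(x_1,x_2,x_3)$, a divisor of $2n$. Let $u_3^2$ be the largest square dividing $(x_1',x_2')$. Define $u_1,u_2$ similarly and put $u=u_1u_2u_3$. By (D3), $\varrho(x)\ll\tau(P)^Cgu$.

Fix $g$. The $u_i$ are pairwise coprime. If $u_3$ is the largest, the conditions $(u_2u_3)^2\mid x_1'$ and $(u_1u_3)^2\mid x_2'$ leave $O((n/g)^2u^{-8/3})$ choices of $x'$. Hence $\sum_{x'}u^{3/2}\ll(n/g)^2$. By H\"older's inequality with exponents $3/2,6,6$, this value of $g$ contributes
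\[
\ll n^2\LL^C\,\frac{\tau(g)^C}g\,\min\Big(1,\frac{g^2|\mathcal E|}{n^2}\Big)^{1/6}.
\]
Replace the exponent $1/6$ by $\delta$, and sum over $g\mid2n$ using \eqref{primes}.
\end{proof}

Let $k(x)$ be the product of the $p^{\ord_pP}$ over the primes with $p\mid2n$ or $p^2\mid P$. Suppose $k(x)>H$. Then some $x_i$ has a divisor larger than $H^{1/6}$ composed of primes dividing $2n$, or a powerful divisor larger than $H^{1/18}$, or else some $(x_i,x_j)$ with $i\ne j$ exceeds $H^{1/18}$. Rankin's trick and \eqref{primes} handle the first case, and direct summation handles the others. Thus
\begin{equation}\label{klarge}
|\{x\in\mathcal P:k(x)>H\}|\ll n^2\LL^CH^{-\delta/6}.
\end{equation}

Fix the parameters
\[
H_1=\exp(\LL^{1/20}),\quad H_2=\exp(\LL^{1/10}),\quad H_3=\exp(\LL^{1/2}),\quad H_4=\exp(\LL^{3/4}).
\]
All of them are $n^{o(1)}$, and each exceeds any fixed power of the preceding one for large $n$. By Lemma \ref{exc} and \eqref{klarge}, we may restrict to $k(x)\le H_1$ with negligible error.

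By the same lemma, we may replace $\Phi(x/n)$ by a bounded smooth function $\Phi_1(x)$ with the following properties. It agrees with $\Phi(x/n)$ when $\min x_i\ge2n/H_1$. It vanishes when $\min x_i\le n/H_1$. Its derivatives of order $j$ are $O_j((H_1/n)^j)$.

\subsection{Reciprocity and a sieve weight}
Let $k$ run over the even integers such that each prime dividing $k$ exactly once divides $2n$. Put
\[
f_k(x)=\prod_{p\mid k}\beta_p(x)\one_{\ord_pP=\ord_pk}.
\]
This function is periodic modulo $16k^2$ and is $O(k^C)$. By \eqref{locmean} and \eqref{primes},
\begin{equation}\label{fk}
\sum_kk^\delta\,\E f_k\ll(\log\LL)^C .
\end{equation}
Define sets of residue classes modulo $p^2$ by
\[
\Omega_p=\begin{cases}\{p\mid P\},&p\mid2n,\\ \{p^2\mid P\}\cup\{\chi_p=-1\},&p\nmid2n,\ p\le H_3,\\ \{p^2\mid P\},&p\nmid2n,\ p>H_3,\end{cases}
\qquad\text{and put}\qquad\omega_k=f_k\prod_{p\nmid k}(1-\one_{\Omega_p}).
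\]
Then $\omega_k(x)=0$ unless $k(x)=k$. If $k(x)=k$, then (D2) gives
\begin{equation}\label{prod}
\prod_p\beta_p=\omega_k\prod_{p\mid P/k}(1+\chi_p)=\omega_k\sum_{D\mid P/k}\chi_D,\qquad\chi_D=\prod_{p\mid D}\chi_p .
\end{equation}
Including the conditions $\chi_p\ne-1$ in $\omega_k$ does not affect this identity, since both sides vanish when one of them fails. They will be used in Section \ref{IV}.

We claim that $\chi_{P/k}(x)=1$ whenever $\omega_k(x)\ne0$. The form $\operatorname{diag}(2x_1,2x_2,2x_3)$ embeds in the sum of four squares over a local field exactly when $\operatorname{diag}(2x_1,2x_2,2x_3,2P)$ is isometric to that sum. By Hilbert reciprocity for Hasse invariants, this fails at an even number of places. It holds at infinity and at $p\nmid P$. It holds at $p\mid k$ because $\beta_p>0$. At $p\mid P/k$ it holds exactly when $\chi_p=1$. The claim follows.

Choose a smooth function $W:(0,\infty)\to[0,2]$ with $W(y)+W(1/y)=2$ and $W=0$ on $[2,\infty)$. By the claim, complementary divisors of $P/k$ have the same value of $\chi_D$. We may therefore insert $W(kD^2/P)$ in \eqref{prod}. Up to a negligible error, our sum becomes
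\begin{equation}\label{master}
36\sum_{k\le H_1}\sum_m\sum_x\Psi(x)\,\omega_k(x)\,\chi_m(x),\qquad\Psi(x)=\Phi_1(x)\,W(kD^2/P).
\end{equation}
Here $m=(m_1,m_2,m_3)$ runs over the triples of positive integers for which $D=m_1m_2m_3$ is squarefree and coprime to $2nk$, and
\[
\chi_m(x)=\one_{m_i\mid x_i\ (i=1,2,3)}\leg{-x_2x_3}{m_1}\leg{-x_1x_3}{m_2}\leg{-x_1x_2}{m_3}.
\]
Only $D\le n^{3/2}$ occurs. The weight $\Psi$ satisfies the same derivative bounds as $\Phi_1$.

Range I consists of the triples with $D\le n^{1/100}$. For the others, we may assume by symmetry that $m_1\le m_2\le m_3$, and we distinguish
\[
\text{II: }\ m_1m_2\le n^{99/100},\qquad\text{III: }\ n^{99/100}<m_1m_2\le n/H_2,\qquad\text{IV: }\ m_1m_2>n/H_2 .
\]

In ranges I--III we replace $\omega_k$ by
\[
\omega_k^\sharp=f_k\sum_{h\le H_4,\ (h,k)=1}\mu(h)\one_{\Omega_h},\qquad\Omega_h=\bigcap_{p\mid h}\Omega_p,
\]
where $\mu$ now denotes the M\"obius function. The two weights agree unless $k(x)>H_4^{1/2}$ or some $x_i$ has an $H_3$-smooth divisor larger than $H_4^{1/6}$. By \eqref{klarge} and Rankin's trick with exponent $1/\log H_3$, there are $O(n^2\exp(-\LL^{1/5}))$ such points. Both weights are $O(H_1^C\tau(P))$, and each $x$ occurs for at most $\tau(P)^3$ triples $m$. By Cauchy--Schwarz, the replacement has negligible cost.

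The weight $\omega_k^\sharp$ is a sum of $n^{o(1)}$ functions, each of size $n^{o(1)}$ and with a period $q=n^{o(1)}$.

\subsection{Range I: the main term}
In this range $W=2$ on the support of $\Phi_1$. The function $f_k\one_{\Omega_h}\chi_D$ has a period at most $n^{1/100+o(1)}$. Summing over residue classes, we find that range I contributes
\[
72\int\Phi_1\ \sum_{k\le H_1}\ \sum_{h\le H_4}\ \sum_{D\le n^{1/100}}\mu(h)\,\E[f_k\one_{\Omega_h}\chi_D]+O(n^{11/10}),
\]
with the coprimality conditions stated above.

The completed series is an Euler product. Its factor at $p\nmid2n$ is
\[
\E[\beta_p\one_{a\ge2}]+\E[(1-\one_{\Omega_p})(1+\chi_p)]=\E\beta_p .
\]
Its factor at $p\mid2n$ is $\E[\beta_p\one_{a\ge1}]+\E\one_{a=0}=\E\beta_p$.

To bound the tails, take absolute values and insert the weight $k^\delta(hD)^{\delta'}$, where $\delta'=1/\log H_3$. The density of $\Omega_p$ is $O(1/p)$ if $p\le H_3$ or $p\mid2n$, and $O(p^{-2})$ otherwise. With \eqref{chimean}, \eqref{locmean} and \eqref{primes}, this shows that the weighted series is $O(\LL^C)$. The tails are therefore $O(\LL^C(H_1^{-\delta}+H_4^{-\delta'}+n^{-\delta'/100}))$.

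Also $\int\Phi_1=I+O(n^2/H_1)$. So range I gives the main term of Lemma \ref{ident}, with negligible error.

\subsection{Range II: long shifts}
Fix $k$ and one constituent of $\omega^\sharp_k$, with period $q$. Fix $m_3$, and dyadic ranges $m_1\asymp M_1$, $m_2\asymp M_2$. We have $n^{1/300}<m_3\le2n$. Put
\[
\eta=10^{-3},\qquad B=\lfloor n^\eta\rfloor,\qquad S=\frac{n^{1-2\eta}}{M_1M_2},\qquad m'=\frac{m_3}{(m_3,q)} .
\]
Then $m'=m_3n^{o(1)}$ is coprime to $q$. Since $S\gg n^{8\eta}$, there are $Sn^{o(1)}$ integers $s\le S$ coprime to $m_3$.

For these $s$ and for $1\le t\le B$, translate $x$ by $ty(1,-1,0)$, where $y=sqm_1m_2$, and average. The translation has length at most $n^{1-\eta+o(1)}$. Ignoring its effect on $\Psi$ costs $n^{2-\eta+o(1)}$ in the whole of range II. Every other factor is invariant, except the Jacobi symbol modulo $m'$. So the sum under consideration is
\begin{equation}\label{burg}
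\ll\frac{n^{o(1)}}{SB}\sum_{u_1,u_2\bmod m'}\gamma(u_1,u_2)\,|\Sigma(u_1,u_2)|,\qquad\Sigma(u_1,u_2)=\sum_{t\le B}\leg{(u_1+t)(u_2-t)}{m'} .
\end{equation}
Here $\gamma(u_1,u_2)$ counts the tuples $(s,m_1,m_2,x)$ with $x\in\mathcal P$, $m_i\mid x_i$ for all $i$, and $(x_1,x_2)\equiv y(u_1,u_2)\pmod{m'}$.

The divisor bound gives $\sum\gamma\ll Sn^{2+o(1)}/m_3$. To bound $\gamma$ pointwise, note that $(u_1+u_2)y\equiv2n\pmod{m'}$ and $(2n,m')=1$. This determines $y$ modulo $m'$. As $y\le n$, there are $O(n/m')$ choices of $y$, and each gives $n^{o(1)}$ triples $(s,m_1,m_2)$. Then $x_i$ is determined modulo $m_im'$ for $i=1,2$. Therefore
\[
\max\gamma\ll n^{o(1)}\frac n{m_3}\Big(1+\frac n{M_1m_3}\Big)\Big(1+\frac n{M_2m_3}\Big).
\]

Fix $j=1001$, so that $B^j\ge m'$. Expanding the power gives
\[
\sum_{u_1,u_2}|\Sigma|^{2j}=\sum_{t_1,\dots,t_{2j}\le B}\Big|\sum_{u\bmod m'}\leg{(u+t_1)\cdots(u+t_{2j})}{m'}\Big|^2 .
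\]
The $O(B^j)$ tuples in which every value is repeated contribute $O(m'^2B^j)$. In any other tuple, some $t_i$ differs from all the rest. Weil's bound \cite[Chapter 11]{IK} at each prime of $m'$ then bounds the square by $n^{o(1)}m'\prod_{l\ne i}(m',t_i-t_l)$. Since $\sum_{t\le B}(m',t)\le B\tau(m')$, we obtain
\[
\sum_{u_1,u_2}|\Sigma|^{2j}\ll n^{o(1)}m_3B^{2j}.
\]

By H\"older's inequality, \eqref{burg} is
\[
\ll\frac{n^{2+o(1)}}{m_3}\bigg(n^{2\eta}\Big(\frac{M_1M_2m_3}{n^2}+\frac{M_1+M_2}n+\frac1{m_3}\Big)\bigg)^{1/(2j)}.
\]
The sum in the inner parentheses is $O(n^{-1/300})$, and $2\eta<1/300$. After summing over all parameters, range II contributes $O(n^{2-c})$.

\subsection{Range III: short shifts}
Here a loss of $n^{o(1)}$ in the diagonal terms would be too large, so we keep the weight $\omega_k^\sharp$ intact. We have
\[
n^{99/200}<m_3\le n^{51/100},\qquad n/m_1,\ n/m_2\ge n^{49/100}.
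\]
Fix $k$. Put $B=\lfloor H_2/H_1^2\rfloor$ and $v=m_1m_2(1,-1,0)$, and define
\[
\mathcal F_m(x)=\Psi(x)\,\omega_k^\sharp(x)\,\one_{m_i\mid x_i\ (i=1,2,3)}\leg{x_1x_2}{m_3}.
\]
The summand in \eqref{master} is $\mathcal F_m(x)$ times a factor that is bounded by $1$ and invariant under translation by $v$. The sum is therefore at most
\[
\frac1B\sum_m\sum_x\Big|\sum_{t\le B}\mathcal F_m(x+tv)\Big| .
\]
Since $Bm_1m_2\le n/H_1^2$, only points $x\in\mathcal P$ with $m_i\mid x_i$ occur. There are $O(n^2\LL^C)$ such pairs $(m,x)$. By Cauchy--Schwarz, the square of the sum is
\begin{equation}\label{vdc}
\ll n^2\LL^C\bigg(\frac{H_1^Cn^2\LL^C}B+\max_{0<t<B}\sum_m\Big|\sum_x\mathcal F_m(x)\mathcal F_m(x+tv)\Big|\bigg).
\end{equation}

In the last sum, expand both copies of $\omega^\sharp_k$. Each resulting term has a period $q=n^{o(1)}$, which we take to be a multiple of $t$. Put $m'=m_3/(m_3,q)$ and $z=tm_1m_2$. Write $x_1=m_1y_1$ and $x_2=m_2y_2$, and split $(y_1,y_2)$ into classes modulo $q$. On each class, the summand is a smooth weight times a constant multiple of
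\[
\one_{x_1+x_2\equiv2n\ (m')}\leg{x_1(x_1+z)(2n-x_1)(2n-x_1-z)}{m'} .
\]

For $p\mid m'$, both $2n$ and $z$ are non-zero modulo $p$. The roots $0,-z,2n,2n-z$ then include a simple one. By Weil's bound for mixed sums \cite[Chapter 11]{IK}, every normalised Fourier coefficient of the displayed function on $(\Z/m'\Z)^2$ is $O(n^{o(1)}m'^{-3/2})$. Poisson summation gives
\[
\sum_x\mathcal F_m(x)\mathcal F_m(x+tv)\ll n^{o(1)}m_3^{-3/2}\Big(\frac n{m_1}+m_3\Big)\Big(\frac n{m_2}+m_3\Big)\ll\frac{n^{2-1/5}}D .
\]
So \eqref{vdc} is $O(n^4H_2^{-1/2})$. After taking square roots and summing over $k\le H_1$, range III is negligible.

\subsection{Range IV: the central range}\label{IV}
Here $n^{1/2}H_2^{-2}\le m_i\le n^{1/2}H_2$ for every $i$. In particular $\sum_m1/D\ll(\log H_2)^3$. We use no cancellation, only the bound
\[
|\Psi\,\omega_k\chi_m|\ll f_k\,\one_{m_i\mid x_i\ (i=1,2,3)}\prod_{p\le H_3,\ p\nmid2nkD}\one_{\chi_p\ne-1}.
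\]

The conditions $m_i\mid x_i$ define a coset of the lattice
\[
\Gamma_m=\{x\in\Z^3:x_1+x_2+x_3=0,\ m_i\mid x_i\},
\]
which has index $D$ in the lattice of the plane. Its non-zero vectors have length at least $m_1$. So the coset meets $\mathcal P$ in $O(n^2/D+n/m_1)=O(n^{1/2+o(1)})$ points.

Suppose $\Gamma_m$ contains a non-zero vector of length at most $n^{3/5}$. No coordinate of this vector vanishes, since otherwise another coordinate would be a non-zero multiple of some $m_im_j\ge n^{1-o(1)}$. By the divisor bound, there are at most $n^{6/5+o(1)}$ such triples $m$. They contribute $O(n^{17/10+o(1)})$.

For every other $m$ and every $q$ coprime to $D$, each residue class modulo $q$ contains
\[
\frac{2n^2}{Dq^2}+O(n^{2/5})
\]
points of the coset in $\mathcal P$. Apply the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} with level $H_4$, weights $f_k$, and the densities \eqref{chimean}. The sum over $x$ is
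\[
\ll\frac{n^2}D\,\E f_k\prod_{p\le H_3,\ p\nmid2nkD}\Big(1-\frac{3(p-1)}{2p^2}\Big)+n^{2/5+o(1)}
\ll\frac{n^2}D\,\E f_k\,\frac{(\log\LL)^C}{(\log H_3)^{3/2}}+n^{2/5+o(1)} .
\]
Sum over $m$ and $k$, using \eqref{fk}. Range IV contributes
\[
\ll n^2(\log\LL)^C\frac{(\log H_2)^3}{(\log H_3)^{3/2}}+n^{19/10+o(1)}\ll n^2\LL^{-1/3}.
\]
Together with ranges I--III and Lemma \ref{ident}, this proves Proposition \ref{four}. \qed

\end{document}
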